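\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inte}{\int_{\mathbb{R}^d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks[4]

\begin{document}
\title{Logarithmic Fermionic Systems with Any Number of Particles: Power-Law Limit, Optimal Rate and Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ground states of the $N$-component logarithmic fermionic system in $\R^d$ for all $N\geq1$ and $d\geq1$. We show that rescaled ground states of the $2p-1$ power-law system converge as $p\searrow1$, along subsequences and after translations, to logarithmic ground states. This was previously known for $N\leq2$. The difference of the two energies is of exact order $N(p-1)$, uniformly in $N$, and its leading coefficient is identified. For every real mass, we prove the strict binding inequalities, two-sided Gaussian bounds on the density, and the existence of optimizers for a sharp logarithmic Sobolev inequality for orthonormal functions. Finally, every $N$-particle logarithmic ground state is exactly Gaussian in all but at most $N(N-1)/2$ variables. If $2\leq N\leq d$, then its density is not radial, and neither is that of any power-law ground state with $p$ close to $1$.
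\end{abstract}

\section{Introduction}

By the Pauli principle, a mean-field state of $N$ identical fermions consists of $N$ orthonormal orbitals. It is thus an element of
\[
\cP_N:=\Big\{\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|:\ u_i\in H^1(\R^d,\C),\ \langle u_i,u_j\rangle_{L^2}=\delta_{ij}\Big\},
\]
with density $\rho_\gamma:=\sum_i|u_i|^2$ and kinetic energy $T(\gamma):=\Tr(-\Delta\gamma)=\sum_i\|\nabla u_i\|_2^2$. An attractive interaction of power type leads to the problem
\begin{equation}\label{ep}
E_N(p):=\inf_{\gamma\in\cP_N}\Big\{T(\gamma)-\frac1p\inte\rho_\gamma^p\,dx\Big\},\qquad 1<p<1+\frac2d .
\end{equation}
Gontier, Lewin and Nazar \cite{GLN} found an exponent $p_c(d)>1$, independent of $N$, such that $E_N(p)$ is attained for all $N\geq1$ and $1<p<p_c(d)$. They also showed that the orbitals $v_{ip}$ of any minimizer can be chosen to solve
\begin{equation}\label{eqv}
-\Delta v_{ip}-\Big(\sum_{j=1}^N|v_{jp}|^2\Big)^{p-1}v_{ip}=\nu_{ip}v_{ip}\ \ \text{in }\R^d,\qquad \nu_{1p}\leq\cdots\leq\nu_{Np}<0.
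\end{equation}
For $d=1$, the behavior of \eqref{ep} at and near $p=2$ is analyzed in \cite{FGL,CGLW1,CGLW2}.

The present paper concerns the endpoint $p=1$. Set
\[
\ell_p(t):=\frac{t^{p-1}-1}{p-1}\ \ (p>1),\qquad \ell_1(t):=\log t,\qquad \alpha_p:=(p-1)^{\frac1{2-d(p-1)}}.
\]
The dilation $v\mapsto\alpha_p^{-d/2}v(\cdot/\alpha_p)$ transforms \eqref{ep} into
\begin{equation}\label{resc}
e_N(p):=\inf_{\gamma\in\cP_N}\cE_p(\gamma)=(p-1)^{\frac{-2}{2-d(p-1)}}\Big[E_N(p)+\frac Np(p-1)^{\frac{d(p-1)}{2-d(p-1)}}\Big],
\end{equation}
where $\cE_p(\gamma):=T(\gamma)-\frac1p\inte\rho_\gamma\ell_p(\rho_\gamma)dx$. The formal limit of \eqref{resc} is the logarithmic problem
\begin{equation}\label{e}
e_N^*:=\inf_{\gamma\in\cP_N}\cE(\gamma),\qquad \cE(\gamma):=\cE_1(\gamma)=T(\gamma)-\inte\rho_\gamma\log\rho_\gamma\,dx.
\end{equation}

When $N=1$, this is the model of Bialynicki-Birula and Mycielski \cite{BM}. By the Euclidean logarithmic Sobolev inequality \cite{Weissler,Carlen}, its minimizers are Gaussians and
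\[
e_1^*=d\kappa,\qquad\text{where }\ \kappa:=1+\tfrac12\log\pi.
\]
The scalar limit $p\searrow1$ was justified in \cite{WZ,ZZ}. The case $N=2$ was settled recently by Chen, Guo, Luo and Yan \cite{CGLY}, whose paper is the closest to ours. They proved that $e_2(p)\to e_2^*$, and that the rescaled minimizers converge in $H^1\cap L^\infty$, up to subsequences and translations, to a minimizer of $e_2^*$. Their argument rests on the inequality $e_2^*<2e_1^*$, obtained by a computation with two explicit Gaussians. For $N\geq3$ the system may split into clusters which are not explicit. Even for $N=2$, no rate of convergence is given in \cite{CGLY}, the density is allowed to vanish, and the radial symmetry of ground states is listed as an open question.

Logarithmic Sobolev inequalities for orthonormal systems were derived from heat-trace bounds by Dolbeault, Felmer, Loss and Paturel \cite{DFLP}. A different sharp inequality, which has optimizers, was obtained in \cite{CGLY} for total mass $2$. To treat an arbitrary real mass $\lambda\geq0$, we introduce
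\begin{equation}\label{I}
I(\lambda):=\inf_{\gamma\in\cK_\lambda}\cE(\gamma),\qquad
\cK_\lambda:=\big\{\gamma:\ 0\leq\gamma=\gamma^*\leq1,\ \Tr\,\gamma=\lambda,\ T(\gamma)<\infty\big\}.
\end{equation}
Here $\rho_\gamma=\sum_in_i|u_i|^2$ and $T(\gamma)=\sum_in_i\|\nabla u_i\|_2^2$ if $\gamma=\sum_in_i|u_i\rangle\langle u_i|$.

\subsection{Main results}

Our first theorem extends \cite[Theorem 1.1]{CGLY} to every particle number, and gives the optimal rate for the energy.

\begin{thm}\label{thm1}
Let $d\geq1$. There exist $p_0\in(1,p_c(d))$ and $C>0$, depending only on $d$, such that the following statements hold for every $N\geq1$.
\begin{enumerate}
\item[(1).] We have $e_N^*\geq\frac{dN}{2}\log(4\pi)$, and for all $1<p\leq p_0$,
\begin{equation}\label{rate}
\frac{d}{2p}\log\Big(\frac{4\pi}{e}\Big)\,N(p-1)\leq e_N^*-e_N(p)\leq CN(p-1).
\end{equation}
\item[(2).] Let $p_n\searrow1$, and let $\sum_{i=1}^N|v_{ip_n}\rangle\langle v_{ip_n}|$ be a minimizer of $E_N(p_n)$ satisfying \eqref{eqv}. After passing to a subsequence and translating, we have for $i=1,\cdots,N$,
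\begin{equation}\label{conv}
\alpha_{p_n}^{-d/2}v_{ip_n}(\cdot/\alpha_{p_n})\to u_i\ \ \text{strongly in }H^1(\R^d,\C)\cap W^{2,\infty}(\R^d,\C),
\end{equation}
where $\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|$ is a minimizer of $e_N^*$. The numbers $\alpha_{p_n}^{-2}\nu_{ip_n}+(p_n-1)^{-1}$ converge to the $N$ lowest eigenvalues of $-\Delta-\log\rho_\gamma$.
\item[(3).] Every limit $\gamma$ in (2) attains
\[
S_N:=\sup\Big\{\inte\rho_{\tilde\gamma}(\log\rho_{\tilde\gamma})^2dx:\ \tilde\gamma\text{ is a minimizer of }e_N^*\Big\},
\]
and, for fixed $N$,
\begin{equation}\label{slope}
e_N(p)=e_N^*-\Big(e_N^*-\frac{dN}2+\frac{S_N}2\Big)(p-1)+o(p-1)\ \ \text{as }p\searrow1.
\end{equation}
\end{enumerate}
\end{thm}

Both $e_N(p)$ and $e_N^*$ are subadditive in $N$, so that the energies per particle have limits as $N\to\infty$. By \eqref{rate}, the limits $N\to\infty$ and $p\searrow1$ of $e_N(p)/N$ commute.

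We argue in the opposite order to \cite{CGLY}. We first solve the logarithmic problem directly. We then prove that the rescaled power-law minimizers satisfy $\int\sqrt{\rho}\,dx\leq CN$. This estimate controls the region of low density, and shows that these minimizers form a minimizing sequence for $e_N^*$. The first step is the content of the next theorem.

\begin{thm}\label{thm2}
Let $d\geq1$, let $\lambda>0$ be real, and set $N:=\lceil\lambda\rceil$.
\begin{enumerate}
\item[(1).] We have $I(\lambda)<I(\alpha)+I(\lambda-\alpha)$ for all $0<\alpha<\lambda$. Every minimizing sequence $\{\gamma_n\}$ of $I(\lambda)$ has a subsequence which, after translations, converges in trace norm to a minimizer $\gamma$, with $T(\gamma_n)\to T(\gamma)$.
\item[(2).] Every minimizer has the form $\gamma=\sum_{i=1}^Nn_i|u_i\rangle\langle u_i|$, where $n_i=1$ for $i<N$ and $n_N=\lambda-N+1$. The functions $u_i\in C^2(\R^d,\R)$ are orthonormal, $u_1>0$, and
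\begin{equation}\label{gauss}
e^{-|x|^2-C(1+|x|)}\leq n_1u_1^2(x)\leq\rho_\gamma(x)\leq e^{-|x|^2+C(1+|x|)}\ \ \text{in }\R^d
\end{equation}
for some $C=C(\gamma)$. The operator $H_\gamma:=-\Delta-\log\rho_\gamma$ on $L^2(\R^d)$ has compact resolvent. If $\mu_1<\mu_2\leq\cdots$ are its eigenvalues, then $H_\gamma u_i=\mu_iu_i$ for $i\leq N$, and $\mu_N<\mu_{N+1}$.
\item[(3).] The problems $I(N)$ and $e_N^*$ have the same value and the same minimizers. The orbitals of any minimizing sequence of $e_N^*$ are, up to translations, relatively compact in $H^1(\R^d,\C)^N$.
\end{enumerate}
\end{thm}

As in \cite{GLN,CGLY}, binding is proved by placing two minimizers at a large distance $R$ and orthonormalizing their orbitals. The new ingredient is \eqref{gauss}: all minimizers have the same leading rate of decay, from above and from below, whatever their multipliers are. To leading order in the exponent, the nonlinear gain is then $e^{-R^2/4}$, while the cost of orthonormalization is at most $e^{-R^2/2}$. For $N=2$, \eqref{gauss} also shows that the set $\{\rho_\gamma>0\}$, on which the Dirichlet operator of \cite[Theorem 1.2]{CGLY} is defined, is the whole space.

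Our third result describes the shape of the limits in Theorem \ref{thm1}. We write $e^*_{N,d}$ for $e_N^*$ when the dimension matters.

\begin{thm}\label{thm3}
Let $N\geq2$ and $d_N:=N(N-1)/2$.
\begin{enumerate}
\item[(1).] Let $\sum_{i=1}^N|u_i\rangle\langle u_i|$ be a minimizer of $e^*_{N,d}$. Then there is an integer $1\leq k\leq\min\{d,d_N\}$ such that, after a rigid motion,
\begin{equation}\label{split}
u_i(y,z)=v_i(y)\,\pi^{-\frac{d-k}4}e^{-\frac{|z|^2}2},\qquad (y,z)\in\R^k\times\R^{d-k},\quad i=1,\cdots,N,
\end{equation}
where $\sum_{i=1}^N|v_i\rangle\langle v_i|$ is a minimizer of $e^*_{N,k}$. Moreover,
\begin{equation}\label{affine}
e^*_{N,d}=e^*_{N,d_N}+N(d-d_N)\kappa\qquad\text{for all }d\geq d_N.
\end{equation}
\item[(2).] Suppose $N\leq d$. Then no minimizer of $e^*_{N,d}$ has a density which is radial about some point. There is $p_1=p_1(d,N)>1$ such that the same holds for the minimizers of $E_N(p)$ whenever $1<p<p_1$.
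\end{enumerate}
\end{thm}

In particular, the two-component problem of \cite{CGLY} reduces in every dimension to a system of ordinary differential equations. For $d\geq2$, the question of radial symmetry raised there has a negative answer, both in the logarithmic case and for $p$ near $1$. Symmetry breaking for \eqref{ep} was suggested by the numerical computations of \cite{GLN}. Our proof combines the second variation with a virial identity. In any direction $\omega$ with $\gamma\partial_\omega\gamma=0$, these force equality in a Cauchy--Schwarz inequality. Gaussian factors are known to arise from equality cases in other functional inequalities, see e.g. \cite{CL}.

Finally, we extend \cite[Theorem 1.3]{CGLY} from mass $2$ to every mass.

\begin{thm}\label{thmlog}
For all $d\geq1$, $\lambda>0$ and $\gamma\in\cK_\lambda$,
\begin{equation}\label{logsob}
\inte\rho_\gamma\log\rho_\gamma\,dx\leq\frac{d\lambda}2\log\Big[\frac{2}{d\lambda}\,e^{1-\frac{2I(\lambda)}{d\lambda}}\,\Tr(-\Delta\gamma)\Big].
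\end{equation}
Equality holds exactly for the dilations of the minimizers of $I(\lambda)$. Thus optimizers exist, all of them have rank $\lceil\lambda\rceil$, and they are projections when $\lambda$ is an integer.
\end{thm}

\begin{rem}
We do not prove that minimizers of $e_N^*$ are unique up to rigid motions, and so the passage to a subsequence in \eqref{conv} remains. For $N=2$, Theorem \ref{thm3} reduces this question to $d=1$. We also do not claim that $d_N$ is optimal for $N\geq3$.
\end{rem}

The rest of the paper is arranged as follows. Section \ref{sec2} contains the estimates for $I(\lambda)$ and the proof of Theorem \ref{thm2}. In Section \ref{sec3} we obtain bounds for the power-law minimizers which are uniform in $N$, and deduce Theorem \ref{thm1}. Theorems \ref{thm3} and \ref{thmlog} are proved in Section \ref{sec4}.

\section{Some Estimates of $I(\lambda)$ and Its Minimizers}\label{sec2}

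In this section we describe the minimizers of $I(\lambda)$, assuming that they exist, and then use this description to prove their existence.

For $\gamma\in\cK_\lambda$, the Lieb--Thirring inequality \cite{LT} and the Hoffmann-Ostenhof inequality \cite{HO} state that
\begin{equation}\label{lt}
T(\gamma)\geq c_{LT}(d)\inte\rho_\gamma^{1+2/d}dx,\qquad T(\gamma)\geq\inte|\nabla\sqrt{\rho_\gamma}|^2dx,
\end{equation}
where $c_{LT}(d)>0$. Since $\ell_p(t)=\int_1^ts^{p-2}ds$ is nondecreasing in $p$, we have
\begin{equation}\label{ell}
\log t\leq\ell_p(t)\leq 2d\,t^{\frac1{2d}},\qquad t>0,\quad 1\leq p\leq1+\tfrac1{2d}.
\end{equation}
Hence $\cE$ takes values in $\R\cup\{+\infty\}$, and Young's inequality gives
\begin{equation}\label{coer}
\cE_p(\gamma)\geq\tfrac12T(\gamma)-C(d)\Tr\,\gamma,\qquad 1\leq p\leq1+\tfrac1{2d}.
\end{equation}

We record two further formulas. Fix smooth functions $\chi,\eta\geq0$ with $\chi^2+\eta^2=1$, such that $\chi=1$ in $B_1$ and $\chi=0$ outside $B_2$. Set $\chi_R:=\chi(\cdot/R)$ and $\eta_R:=\eta(\cdot/R)$. If $\cE(\gamma)<\infty$ and $R\geq1$, the IMS formula yields
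\begin{equation}\label{ims}
\begin{split}
&\cE(\chi_R\gamma\chi_R)+\cE(\eta_R\gamma\eta_R)-\cE(\gamma)\\
&=\inte\big(|\nabla\chi_R|^2+|\nabla\eta_R|^2-\chi_R^2\log\chi_R^2-\eta_R^2\log\eta_R^2\big)\rho_\gamma\,dx
\leq C\int_{R\leq|x|\leq2R}\rho_\gamma\,dx.
\end{split}
\end{equation}
Next, let $\gamma\in\cK_\lambda$ and $\sigma\geq0$ satisfy $\int\sigma=\lambda$ and $\int\rho_\gamma|\log\sigma|<\infty$. The latter condition includes that $\rho_\gamma=0$ a.e. on $\{\sigma=0\}$. Then
\begin{equation}\label{rel}
\cE(\gamma)=T(\gamma)-\inte\rho_\gamma\log\sigma\,dx-D(\rho_\gamma,\sigma),\quad
D(\rho,\sigma):=\inte\Big(\rho\log\frac\rho\sigma-\rho+\sigma\Big)dx.
\end{equation}
The integrand of $D$ is nonnegative and vanishes only where $\rho=\sigma$. All terms in \eqref{rel} are finite, because $(\rho_\gamma\log\rho_\gamma)_+$ is integrable.

\begin{lem}\label{lemI}
The function $I$ is finite and continuous on $[0,\infty)$, and $I(\alpha+\beta)\leq I(\alpha)+I(\beta)$ for all $\alpha,\beta\geq0$.
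\end{lem}

\noindent\textbf{Proof.}
Finiteness follows from \eqref{coer} and from trial states with orbitals in $C_c^\infty(\R^d)$. Note that
\begin{equation}\label{mult}
\cE(t\gamma)=t\cE(\gamma)-(t\log t)\Tr\,\gamma,\qquad 0<t\leq1.
\end{equation}
Let $\gamma\in\cK_\alpha$ and $\gamma'\in\cK_\beta$ have finite energy. By \eqref{ims}, and by \eqref{coer} applied to $\eta_R\gamma\eta_R$, we have $\cE(\chi_R\gamma\chi_R)\leq\cE(\gamma)+o(1)$ as $R\to\infty$, and similarly for $\gamma'$. The total mass $h_R$ lost in the two truncations tends to zero. Fix a normalized $\zeta\in C_c^\infty(\R^d)$, and translate $\chi_R\gamma\chi_R$, $\chi_R\gamma'\chi_R$ and $h_R|\zeta\rangle\langle\zeta|$ so that their densities have disjoint supports. Their sum lies in $\cK_{\alpha+\beta}$, and by \eqref{mult} its energy is at most $\cE(\gamma)+\cE(\gamma')+o(1)$. This proves subadditivity.

By \eqref{coer} and \eqref{mult}, $I(h)\to0=I(0)$ as $h\searrow0$. Continuity now follows from
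\[
I(\beta)-I(\beta-\alpha)\leq I(\alpha)\leq\frac\alpha\beta I(\beta)+\alpha\log\frac\beta\alpha,\qquad 0<\alpha<\beta,
\]
where the second inequality is again due to \eqref{mult}. \qed

\medskip
The following elliptic estimate covers the logarithmic and the power-law systems at once. It is important that the constant in \eqref{L1} does not depend on $N$.

\begin{lem}\label{lemreg}
Let $M\geq0$, $\varepsilon_0:=\min\{\frac1{2d},\frac1{M+2}\}$ and $1\leq p\leq1+\varepsilon_0$. Suppose $f\in H^1(\R^d,\C^N)$ is a distributional solution of
\[
-\Delta f_i=\big(\ell_p(|f|^2)+\mu_i\big)f_i\ \ \text{in }\R^d,\qquad\mu_i\leq M,\quad i=1,\cdots,N,
\]
where the right-hand side is zero on $\{f=0\}$. Then
\begin{equation}\label{L1}
\inte|f|\,dx\leq C(d,M)\inte|f|^2dx.
\end{equation}
Moreover, $\|f\|_{C^{2,1/2}(\R^d)}$ is bounded in terms of $d,N,M$ and upper bounds for $\max_i|\mu_i|$ and $\|f\|_2$. In particular, $f(x)\to0$ as $|x|\to\infty$.
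\end{lem}

\noindent\textbf{Proof.}
Put $w:=|f|$. We have $\ell_p(w^2)+M+1\leq\varepsilon_0^{-1}w^{2\varepsilon_0}-1$, which is negative for $w<\tau:=\varepsilon_0^{1/(2\varepsilon_0)}$. Kato's inequality therefore gives
\[
(-\Delta+1)w\leq h:=C(d,M)\,w^{1+1/d}\,\mathbf 1_{\{w\geq\tau\}}\ \ \text{in }\mathcal D'(\R^d).
\]
Hence $w\leq G*h$, where $G>0$ is the kernel of $(-\Delta+1)^{-1}$. Since $\int G=1$ and $h\leq C(d,M)w^2$, we obtain \eqref{L1}.

Recall that $G\in L^q$ for $1\leq q\leq d/(d-1)$. If $w\in L^r$ with $2\leq r<\infty$, Young's inequality bounds $w$ in $L^{\tilde r}$, where
\[
\frac1{\tilde r}=\max\Big\{0,\ \frac{1+1/d}r-\frac1d\Big\}\leq\max\Big\{0,\ \frac1r-\frac1{2d}\Big\}.
\]
Starting from $r=2$, we reach an $L^\infty$ bound in finitely many steps. Interior estimates on unit balls then bound $\nabla f$. On bounded subsets of $\C^N$, the gradients of the maps $z\mapsto\ell_p(|z|^2)z$ are $O(1+|\log|z||)$ uniformly in $p$, and so these maps are uniformly $\frac12$-H\"older continuous there. Schauder's estimates complete the proof. \qed

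\medskip
We now describe the minimizers. The use of concavity in Steps 1 and 3 below goes back to Hartree--Fock theory \cite{Lieb,BLLS}; see \cite{GLN} for the power-law case. The lower bound of Step 4 is a quantitative form of V\'azquez's strong maximum principle \cite{V}.

\begin{lem}\label{lemstr}
Every minimizer $\gamma$ of $I(\lambda)$, $\lambda>0$, has the properties stated in Theorem \ref{thm2} (2).
\end{lem}

\noindent\textbf{Proof.}
Write $\rho:=\rho_\gamma$ and $\gamma=\sum_in_i|u_i\rangle\langle u_i|$, with $n_i>0$ and orthonormal $u_i$. Define
\[
\cQ:=\Big\{\varphi\in H^1(\R^d,\C):\ \inte|\varphi|^2|\log\rho|\,dx<\infty\Big\},
\]
\[
q(\varphi,\psi):=\inte\big(\nabla\bar\varphi\cdot\nabla\psi-\bar\varphi\psi\log\rho\big)dx,\qquad
q[\gamma']:=T(\gamma')-\inte\rho_{\gamma'}\log\rho\,dx.
\]
Since $\cE(\gamma)$ is finite, $\rho\log\rho\in L^1$ and $u_i\in\cQ$. Minimality and \eqref{rel} imply that
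\begin{equation}\label{key}
q[\gamma']-q[\gamma]\geq D(\rho_{\gamma'},\rho)\qquad\text{whenever }\gamma'\in\cK_\lambda\text{ and }\rho_{\gamma'}\log\rho\in L^1.
\end{equation}
We shall use the following fact: if $u,v$ are orthonormal, then $|u\cos t+zv\sin t|^2$ cannot be independent of $t\in\R$ and of the unimodular number $z$. Indeed, this would imply $|u|=|v|$ and $\bar uv=0$ a.e.

\emph{Step 1.} Suppose that $0<n_i,n_j<1$ for some $i\neq j$. Let $B$ be a traceless Hermitian operator on $\mathrm{span}\{u_i,u_j\}$. Then $\gamma\pm sB\in\cK_\lambda$ for small $s>0$. Adding the two inequalities \eqref{key}, we find that the density of $B$ vanishes. Thus all unit vectors in $\mathrm{span}\{u_i,u_j\}$ have the same modulus, contrary to the above fact. Therefore at most one $n_i$ differs from $1$, and so $\gamma$ has rank $N$ and the stated occupation numbers.

\emph{Step 2.} We derive the equations. Let $P$ be the projection onto $\ran\gamma$, let $\zeta\in C_c^\infty(\R^d,\C)$, and set $\varphi:=(1-P)\zeta$. Replace one orbital $u_i$ by $(u_i+t\varphi)/\|u_i+t\varphi\|_2$, where $|t|\leq1$. With $F:=\rho+|\zeta|^2$, the new density satisfies $\rho_t\leq CF$ and $|\partial_t\rho_t|\leq C\sqrt{\rho_tF}$. Since $\sqrt s\,(2+|\log s|)$ is increasing, it follows that
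\[
|\partial_t(\rho_t\log\rho_t)|\leq CF(1+|\log F|)\in L^1(\R^d).
\]
We may thus differentiate the energy at $t=0$. As $\zeta$ is arbitrary, this gives
\[
-\Delta u_i-u_i\log\rho=\sum_{j=1}^Nq(u_j,u_i)u_j\ \ \text{in }\mathcal D'(\R^d).
\]
If $n_N<1$, apply \eqref{key} to $\gamma'=P-(1-n_N)|v\rangle\langle v|$, where $v\in\ran\gamma$ is a unit vector. It shows that $u_N$ maximizes $q(v,v)$ and that all maximizers have the same modulus. By the above fact, $u_N$ is then an eigenvector for the largest eigenvalue of $q$ on $\ran\gamma$, and this eigenvalue is simple. In all cases we may therefore choose the $u_i$ so that
\begin{equation}\label{EL}
-\Delta u_i-u_i\log\rho=\mu_iu_i\ \ \text{in }\R^d,\qquad q(u_i,u_j)=\mu_i\delta_{ij},\qquad\mu_1\leq\cdots\leq\mu_N.
\end{equation}
Lemma \ref{lemreg}, applied to $f_i=\sqrt{n_i}u_i$, shows that $u_i\in C^2$ and that $\rho$ tends to zero at infinity.

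\emph{Step 3.} Let $\varphi\in\cQ$ be a unit vector orthogonal to $\ran\gamma$. Replacing $u_i$ by $u_i\cos t+z\varphi\sin t$, where $|z|=1$, we get from \eqref{key} that
\[
n_i\big[\big(q(\varphi,\varphi)-\mu_i\big)\sin^2t+\mathrm{Re}\big(zq(u_i,\varphi)\big)\sin2t\big]\geq D(\rho_{\gamma'},\rho)\geq0.
\]
Hence $q(u_i,\varphi)=0$ for all $i$, and $q(\varphi,\varphi)\geq\mu_N$. In the case of equality, the choice $i=N$ would give $\rho_{\gamma'}=\rho$ for all $t$ and $z$, which is impossible. Thus
\begin{equation}\label{gap}
q(u_i,\varphi)=0\quad\text{and}\quad q(\varphi,\varphi)>\mu_N.
\end{equation}
Consequently, $\mu_1$ is the minimum of $q$ on the $L^2$-unit sphere of $\cQ$, and every minimizer lies in $\mathrm{span}\{u_i:\mu_i=\mu_1\}$. The function $\phi:=|u_1|$ is such a minimizer. Therefore
\begin{equation}\label{phi}
\phi\in C^2(\R^d),\qquad-\Delta\phi=(\log\rho+\mu_1)\phi\ \ \text{in }\R^d,\qquad n_1\phi^2\leq\rho.
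\end{equation}

\emph{Step 4.} We prove \eqref{gauss}. For $c\in\R$, the function $g_c(s):=s(c-\log s^2)$, with $g_c(0)=0$, is strictly increasing on $[0,\tau_c]$, where $\tau_c:=e^{c/2-1}$. We use the following comparison principle. Let $a,b\geq0$ be continuous on $\{|x-x_0|\geq r_0\}$. Assume that $a\leq\tau_c$, that $a\to0$ at infinity, and that $a\leq b$ on the boundary sphere. Assume also that on $\{a>b\}$ both functions are $C^2$ and
\[
\Delta a\geq g_c(a),\qquad\Delta b\leq g_c(b).
\]
Then $a\leq b$, since at a positive maximum of $a-b$ we would have $0\geq\Delta(a-b)\geq g_c(a)-g_c(b)>0$.

For the upper bound, take $a:=\sqrt\rho$ and $c:=-\mu_N$. By \eqref{EL}, $\Delta a\geq g_c(a)$ where $a>0$. Choose $r_0>0$ such that $a\leq\tau_c$ for $|x|\geq r_0$, and let $b:=\tau_ce^{-(|x|-r_0)^2/2}$. Then $\Delta b\leq(|x|-r_0)^2b\leq g_c(b)$ for $|x|>r_0$, and so $\sqrt\rho\leq b$ there.

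For the lower bound, take $b:=\phi$ and $c:=-\mu_1-\log n_1$. By \eqref{phi}, $\Delta b\leq g_c(b)$ in all of $\R^d$. Choose a closed ball $\overline{B_{r_0}(x_0)}$ on which $\phi\geq\delta>0$. With $r:=|x-x_0|$ and $A>0$, set
\[
a:=\exp\Big(B-\frac{(r+A)^2}2\Big),\qquad 2B:=c+d+\frac{(d-1)A}{r_0}.
\]
For $r\geq r_0$ we have
\[
\Delta a=\Big[(r+A)^2-d-\frac{(d-1)A}r\Big]a\geq\big[(r+A)^2+c-2B\big]a=g_c(a).
\]
Since $B$ grows at most linearly in $A$, we can fix $A$ so large that $a\leq\min\{\delta,\tau_c\}$ for $r\geq r_0$. Then $\phi\geq a$ for $r\geq r_0$. This proves \eqref{gauss}, with $\phi$ in place of $u_1$.

The potential $-\log\rho$ is thus continuous and tends to $+\infty$. Hence $H_\gamma$ has form domain $\cQ$, compact resolvent and a simple first eigenvalue. By \eqref{EL} and \eqref{gap}, $\mu_1,\cdots,\mu_N$ are its $N$ lowest eigenvalues and $\mu_N<\mu_{N+1}$. Since $H_\gamma$ is real, and $\mu_N$ is simple if $n_N<1$, all orbitals can be chosen real, with $u_1=\phi$. \qed

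\begin{lem}\label{lembind}
Let $\alpha,\beta>0$. If $I(\alpha)$ and $I(\beta)$ are attained, then $I(\alpha+\beta)<I(\alpha)+I(\beta)$.
\end{lem}

\noindent\textbf{Proof.}
Fix two minimizers, and translate the second one by a vector $z$ of large length $R$. Denote their densities by $\rho$ and $\rho'$, and put $\sigma:=\rho+\rho'$. Let $f_1,\cdots,f_K$ be the real orbitals of the first minimizer followed by those of the second, and let $\mathsf M$ be the diagonal matrix of the corresponding occupation numbers. Define
\[
\mathsf S_{kl}:=\langle f_k,f_l\rangle,\qquad\mathsf H_{kl}:=\inte\big(\nabla f_k\cdot\nabla f_l-f_kf_l\log\sigma\big)dx.
\]
We view these as $2\times2$ block matrices. The constants below do not depend on $R$.

Since $\frac12(|x|^2+|x-z|^2)=\frac{R^2}4+|x-\frac z2|^2$, the upper bound in \eqref{gauss} gives
\[
\inte(1+|x|^2)\sqrt{\rho\rho'}\,dx\leq\delta_R:=e^{-\frac{R^2}4+CR}.
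\]
By \eqref{gauss} we also have $|\log\sigma|\leq C(1+\min\{|x|^2,|x-z|^2\})$, while the orbitals of the first minimizer satisfy $|\Delta f_k|\leq C(1+|x|^2)\sqrt\rho$. Hence the diagonal blocks of $\mathsf H$ are $O(1)$ and, after an integration by parts, its off-diagonal blocks are $O(\delta_R)$. Moreover, $\mathsf S=1+\mathsf A$, where $\mathsf A=O(\delta_R)$ has zero diagonal blocks.

The functions $\tilde f_k:=\sum_lf_l(\mathsf S^{-1/2})_{lk}$ are orthonormal, so that $\tilde\gamma:=\sum_k\mathsf M_{kk}|\tilde f_k\rangle\langle\tilde f_k|\in\cK_{\alpha+\beta}$. We have $\mathsf S^{-1/2}=1-\frac12\mathsf A+O(\delta_R^2)$, and the diagonal entries of $\mathsf{AH}$ and $\mathsf{HA}$ involve only the off-diagonal blocks of $\mathsf H$. It follows from \eqref{rel} that
\begin{align*}
I(\alpha+\beta)&\leq\mathrm{tr}\big(\mathsf M\mathsf S^{-1/2}\mathsf H\mathsf S^{-1/2}\big)=\mathrm{tr}(\mathsf{MH})+O(\delta_R^2)\\
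&=I(\alpha)+I(\beta)-\inte\Big(\rho\log\frac\sigma\rho+\rho'\log\frac\sigma{\rho'}\Big)dx+O(\delta_R^2).
\end{align*}
The last integrand is at least $(\log2)\min\{\rho,\rho'\}$. Integrating over $B_1(z/2)$ and using the lower bound in \eqref{gauss}, we arrive at
\[
I(\alpha+\beta)-I(\alpha)-I(\beta)\leq-e^{-\frac{R^2}4-CR}+e^{-\frac{R^2}2+CR},
\]
which is negative for large $R$. \qed

\medskip
The last ingredient is a version of the concentration-compactness principle \cite{Lions}.

\begin{lem}\label{lemcc}
Let $\{\gamma_n\}$ be a minimizing sequence of $I(\lambda)$, $\lambda>0$. Up to a subsequence and translations, $\gamma_n$ converges weakly to a minimizer $\gamma$ of $I(\alpha)$ for some $\alpha\in(0,\lambda]$, and
\[
I(\lambda)=I(\alpha)+I(\lambda-\alpha).
\]
If $\alpha=\lambda$, then $\gamma_n\to\gamma$ in trace norm and $T(\gamma_n)\to T(\gamma)$.
\end{lem}

\noindent\textbf{Proof.}
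Put $\rho_n:=\rho_{\gamma_n}$. By \eqref{coer} and \eqref{lt}, $T(\gamma_n)$ is bounded and $\sqrt{\rho_n}$ is bounded in $H^1$. Since $\int\rho_n\log\rho_n\geq-\cE(\gamma_n)$, Jensen's inequality gives
\[
\frac1\lambda\inte\rho_n^{1+1/d}dx\geq\exp\Big(\frac1{d\lambda}\inte\rho_n\log\rho_n\,dx\Big)\geq c>0.
\]
By Lions' vanishing lemma \cite[Lemma 1.21]{Willem}, we may thus assume, after extraction and translations, that $\int_{B_1}\rho_n\geq c'>0$.

The operators $(1-\Delta)^{1/2}\gamma_n(1-\Delta)^{1/2}$ are bounded in the trace class. A subsequence converges weakly-$*$ to $(1-\Delta)^{1/2}\gamma(1-\Delta)^{1/2}$, where $\gamma\in\cK_\alpha$ and $\alpha\leq\lambda$. As $\mathbf 1_{B_R}(1-\Delta)^{-1/2}$ is compact, $\mathbf 1_{B_R}\gamma_n\mathbf 1_{B_R}$ converges in trace norm for every $R$. Hence $\rho_n\to\rho_\gamma$ in $L^1_{\rm loc}$, and $\alpha>0$. Choose $R_n\to\infty$ so slowly that $\int_{B_{2R_n}}|\rho_n-\rho_\gamma|\to0$, and set $\gamma_n':=\chi_{R_n}\gamma_n\chi_{R_n}$.

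Then $\gamma_n'$ converges weakly to $\gamma$, and $\rho_{\gamma_n'}\to\rho_\gamma$ in $L^1$. By \eqref{lt}, the densities also converge in $L^{1+1/d}$, and we may assume that they converge a.e. We use $(t\log t)_+\leq d\,t^{1+1/d}$ for the positive part of the logarithmic term and Fatou's lemma for its negative part. Together with the weak lower semicontinuity of $T$, this gives
\begin{equation}\label{lsc}
\liminf_{n\to\infty}T(\gamma_n')\geq T(\gamma),\qquad\limsup_{n\to\infty}\inte\rho_{\gamma_n'}\log\rho_{\gamma_n'}\,dx\leq\inte\rho_\gamma\log\rho_\gamma\,dx.
\end{equation}
The mass of $\rho_n$ in $\{R_n\leq|x|\leq2R_n\}$ tends to zero, and $\Tr(\eta_{R_n}\gamma_n\eta_{R_n})\to\lambda-\alpha$. Thus \eqref{ims} and Lemma \ref{lemI} imply that
\[
I(\lambda)\geq\cE(\gamma)+I(\lambda-\alpha)\geq I(\alpha)+I(\lambda-\alpha)\geq I(\lambda),
\]
which proves the first assertion.

If $\alpha=\lambda$, the nonnegative operators $\gamma_n$ converge weakly without loss of trace, and hence in trace norm. Then \eqref{lsc} holds for $\gamma_n$ itself. Since $\cE(\gamma_n)\to\cE(\gamma)$, we conclude that $T(\gamma_n)\to T(\gamma)$. \qed

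\subsection{Proof of Theorem \ref{thm2}}

Let $\{\gamma_n\}$ and $\alpha$ be as in Lemma \ref{lemcc}, and suppose that $\alpha<\lambda$. Applying the same lemma to a minimizing sequence of $I(\lambda-\alpha)$, we find $\beta\in(0,\lambda-\alpha]$ such that $I(\beta)$ is attained and
\[
I(\lambda)=I(\alpha)+I(\beta)+I(\lambda-\alpha-\beta).
\]
By Lemmas \ref{lembind} and \ref{lemI}, the right-hand side is strictly larger than $I(\alpha+\beta)+I(\lambda-\alpha-\beta)\geq I(\lambda)$, a contradiction. Hence $\alpha=\lambda$, and the convergence in (1) holds. In particular, $I$ is attained at every positive mass, and Lemma \ref{lembind} gives all the strict inequalities in (1). Part (2) is Lemma \ref{lemstri}.

By (2), the minimizers of $I(N)$ lie in $\cP_N\subset\cK_N$, which proves the first assertion of (3). Let $\gamma_n=\sum_i|u_{in}\rangle\langle u_{in}|$ be a minimizing sequence of $e_N^*$, converging to $\gamma$ as in (1). Along a subsequence, $u_{in}\rightharpoonup u_i$ in $H^1$, and hence $\gamma=\sum_i|u_i\rangle\langle u_i|$. Since
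\[
\sum_i\|u_{in}\|_{H^1}^2=N+T(\gamma_n)\to N+T(\gamma)=\sum_i\|u_i\|_{H^1}^2,
\]
the convergence is strong. \qed

\section{Convergence of $E_N(p)$ as $p\searrow1$}\label{sec3}

This section compares $e_N(p)$ with $e_N^*$ in both directions and ends with the proof of Theorem \ref{thm1}. Here the letter $C$ denotes constants which depend only on $d$.

\begin{lem}\label{lemvir}
Let $\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|$ be a minimizer of $e_N^*$. Then for every unit vector $\omega\in\R^d$,
\begin{equation}\label{vir}
\sum_{i=1}^N\|\partial_\omega u_i\|_2^2=\frac N2,\qquad\inte\rho_\gamma\log\rho_\gamma\,dx=\frac{dN}2-e_N^*.
\end{equation}
Moreover, $\frac{dN}2\log(4\pi)\leq e_N^*\leq Nd\kappa$, and the first inequality of \eqref{rate} holds for all $1<p<1+2/d$.
\end{lem}

\noindent\textbf{Proof.}
The unitary dilation by a factor $s>0$ in the direction $\omega$ changes the energy by $(s^2-1)\sum_i\|\partial_\omega u_i\|_2^2-N\log s$. This is minimal at $s=1$, which gives the first identity in \eqref{vir}. Thus $T(\gamma)=dN/2$, and the second identity follows.

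Subadditivity gives $e_N^*\leq Ne_1^*=Nd\kappa$. For the lower bound we follow the idea of \cite{DFLP} and use the Golden--Thompson--Symanzik inequality $\Tr\,e^{-(-\Delta+V)}\leq(4\pi)^{-d/2}\int e^{-V}$, valid for continuous $V$ bounded from below (see \cite{Simon}). Take $V=-\log\rho_\gamma$. Since $\sum_{i\leq N}\mu_i=e_N^*$, convexity yields
\[
N\exp(-e_N^*/N)\leq\sum_{i=1}^Ne^{-\mu_i}\leq(4\pi)^{-d/2}N.
\]
Finally, $\ell_p\geq\log$ and \eqref{vir} imply that
\[
e_N(p)\leq T(\gamma)-\frac1p\inte\rho_\gamma\log\rho_\gamma\,dx=e_N^*-\frac{p-1}p\Big(e_N^*-\frac{dN}2\Big),
\]
where $e_N^*-\frac{dN}2\geq\frac{dN}2\log\frac{4\pi}e$. \qed

\medskip
Set $M:=d\kappa+1$, let $\varepsilon_0$ be as in Lemma \ref{lemreg}, and fix $p_0\in(1,p_c(d))$ with $p_0\leq1+\varepsilon_0$. For $1<p\leq p_0$, take a minimizer of $E_N(p)$ satisfying \eqref{eqv}, and define
\[
u_{ip}:=\alpha_p^{-d/2}v_{ip}(\cdot/\alpha_p),\qquad\gamma_p:=\sum_{i=1}^N|u_{ip}\rangle\langle u_{ip}|,\qquad\rho_p:=\rho_{\gamma_p}.
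\]
Then $\gamma_p$ is a minimizer of $e_N(p)$, and
\begin{equation}\label{equ}
-\Delta u_{ip}=\big(\ell_p(\rho_p)+\mu_{ip}\big)u_{ip}\ \ \text{in }\R^d,\qquad\mu_{ip}:=\alpha_p^{-2}\nu_{ip}+\frac1{p-1}.
\end{equation}

\begin{lem}\label{lemunif}
For all $N\geq1$ and $1<p\leq p_0$, we have $-CN\leq\mu_{ip}\leq M$ and
\begin{equation}\label{unif}
\inte\big(\rho_p^{1/2}+\rho_p^{1+2/d}\big)dx\leq CN.
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Lemma \ref{lemvir} gives $e_N(p)\leq e_N^*\leq Nd\kappa$. By \eqref{coer} and \eqref{lt}, we get $\int\rho_p^{1+2/d}\leq CN$. Testing \eqref{equ} with $u_{ip}$ and using \eqref{ell}, we then have $\mu_{ip}\geq-2d\int\rho_p^{1+1/(2d)}\geq-CN$.

To bound the multipliers from above, we remove the highest orbital, as in \cite{GLN,CGLY}. The function $\frac1pt\ell_p(t)$ is convex, with derivative $\ell_p(t)+\frac1p$. With $e_0(p):=0$, it follows that
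\begin{align*}
e_{N-1}(p)&\leq\cE_p\big(\gamma_p-|u_{Np}\rangle\langle u_{Np}|\big)\\
&\leq e_N(p)-\|\nabla u_{Np}\|_2^2+\inte\Big(\ell_p(\rho_p)+\frac1p\Big)|u_{Np}|^2dx=e_N(p)-\mu_{Np}+\frac1p.
\end{align*}
The subadditivity $E_N(p)\leq E_{N-1}(p)+E_1(p)$, see \cite[Lemma 12]{GLN}, passes to $e_N(p)$ by \eqref{resc}. Hence $\mu_{ip}\leq\mu_{Np}\leq e_1(p)+1\leq M$. We can now apply \eqref{L1} to $f=(u_{1p},\cdots,u_{Np})$, which gives $\int\rho_p^{1/2}\leq CN$. \qed

\subsection{Proof of Theorem \ref{thm1}}

(1). Define
\[
\cR(\gamma):=\inte\rho_\gamma\Big(\frac12(\log\rho_\gamma)^2-\log\rho_\gamma\Big)dx,\qquad
W(\gamma):=\inte\big(\rho_\gamma^{1/2}+\rho_\gamma^{1+2/d}\big)dx.
\]
Taylor's formula gives
\[
\Big|\ell_p(t)-\log t-\frac{p-1}2(\log t)^2\Big|\leq\frac{(p-1)^2}6|\log t|^3\max\{1,t^{p-1}\},\qquad t>0.
\]
Since $p-1\leq\frac1{2d}$, we deduce that whenever $W(\gamma)<\infty$,
\begin{equation}\label{taylor}
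|\cR(\gamma)|\leq CW(\gamma),\qquad\big|\cE(\gamma)-\cE_p(\gamma)-(p-1)\cR(\gamma)\big|\leq C(p-1)^2W(\gamma).
\end{equation}
By \eqref{unif}, $W(\gamma_p)\leq CN$. Therefore
\begin{equation}\label{low}
e_N^*\leq\cE(\gamma_p)\leq e_N(p)+(p-1)\cR(\gamma_p)+CN(p-1)^2\leq e_N(p)+CN(p-1).
\end{equation}
Together with Lemma \ref{lemvir}, this proves (1).

(2). Fix $N$. By \eqref{low} and $e_N(p)\leq e_N^*$, the sequence $\{\gamma_{p_n}\}$ is minimizing for $e_N^*$. By Theorem \ref{thm2} (3), after extraction and translations we have $u_{ip_n}\to u_i$ in $H^1$, where $\gamma=\sum_i|u_i\rangle\langle u_i|$ is a minimizer of $e_N^*$. Lemmas \ref{lemunif} and \ref{lemreg} show that $\{u_{ip_n}\}$ is bounded in $C^{2,1/2}(\R^d)$. Interpolation with the $L^2$ convergence gives the uniform convergence on $\R^d$ of all derivatives of order at most two. This proves \eqref{conv}.

Passing to the limit in \eqref{equ}, we see that any limit point $\mu_i$ of the bounded sequence $\{\mu_{ip_n}\}$ satisfies $H_\gamma u_i=\mu_iu_i$. Since the $u_i$ form an orthonormal basis of $\ran\gamma$, Theorem \ref{thm2} (2) identifies $\mu_1,\cdots,\mu_N$ as the $N$ lowest eigenvalues of $H_\gamma$.

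(3). The functions $\sqrt{\rho_{p_n}}$ are bounded in $L^1$ by \eqref{unif} and converge uniformly. They thus converge in $L^r$ for all $r>1$. The integrand of $\cR$ is bounded in modulus by $C(\rho^{3/4}+\rho^2)$, and hence $\cR(\gamma_{p_n})\to\cR(\gamma)$.

Let $\tilde\gamma$ be any minimizer of $e_N^*$. Then $W(\tilde\gamma)<\infty$ by \eqref{gauss}. Combining $e_N(p)\leq\cE_p(\tilde\gamma)$ with \eqref{taylor} and \eqref{low}, we obtain
\[
\cR(\tilde\gamma)+o(1)\leq\frac{e_N^*-e_N(p_n)}{p_n-1}\leq\cR(\gamma)+o(1)\ \ \text{as }n\to\infty.
\]
Thus $\gamma$ maximizes $\cR$ among the minimizers of $e_N^*$, and the choice $\tilde\gamma=\gamma$ shows that the quotient tends to $\cR(\gamma)$. By \eqref{vir}, all minimizers have the same value of $\int\rho\log\rho$. Hence $\gamma$ attains $S_N$, and $\cR(\gamma)=e_N^*-\frac{dN}2+\frac{S_N}2$. This number does not depend on the sequence $\{p_n\}$, which proves \eqref{slope}. \qed

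\section{Further Properties of Logarithmic Fermionic Ground States}\label{sec4}

In this section we prove Theorems \ref{thm3} and \ref{thmlog}. The first of them rests on the following rigidity property.

\begin{lem}\label{lemrig}
Let $\gamma=\sum_{i=1}^N|u_i\rangle\langle u_i|$ be a minimizer of $e_N^*$. Suppose that a unit vector $\omega\in\R^d$ satisfies
\begin{equation}\label{hyp}
\langle u_i,\partial_\omega u_j\rangle=0,\qquad i,j=1,\cdots,N.
\end{equation}
Then there is $m\in\R$ such that $\partial_\omega u=-(\omega\cdot x-m)u$ for all $u\in\ran\gamma$.
\end{lem}

\noindent\textbf{Proof.}
Write $\rho:=\rho_\gamma$, $s:=\omega\cdot x$ and $\partial:=\partial_\omega$. Condition \eqref{hyp} does not depend on the basis of $\ran\gamma$, and so we take the real eigenfunctions of Theorem \ref{thm2} (2). By \eqref{gauss}, \eqref{EL} and interior estimates, $u_i\in H^2(\R^d)$, and both $u_i$ and $\nabla u_i$ have Gaussian decay. This justifies the integrations by parts below.

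Since $[H_\gamma,s]=-2\partial$, it follows from \eqref{hyp} that $(\mu_i-\mu_j)\langle u_i,su_j\rangle=0$. After a real orthogonal change of basis in each eigenspace, we may assume that $\langle u_i,su_j\rangle=m_i\delta_{ij}$, and still $u_1>0$. Set
\[
\varphi_i:=(s-m_i)u_i,\qquad c:=\frac1\rho\sum_{i=1}^Nm_iu_i^2,\qquad h:=\sum_{i=1}^Nu_i\varphi_i=(s-c)\rho.
\]
Each $\varphi_i$ belongs to $\cQ$ and is orthogonal to $\ran\gamma$.

\emph{Step 1.} We claim that
\begin{equation}\label{stab}
\inte\frac{h^2}\rho\,dx\leq\frac N2.
\end{equation}
Testing \eqref{EL} with $(s-m_i)^2u_i$ gives the Thomas--Reiche--Kuhn sum rule
\[
q(\varphi_i,\varphi_i)-\mu_i\|\varphi_i\|_2^2=\|u_i\|_2^2=1.
\]
Let $\gamma_t\in\cP_N$ be the projection onto $\mathrm{span}\{u_i+t\varphi_i\}$. These functions have the Gram matrix $\delta_{ij}+t^2\langle\varphi_i,\varphi_j\rangle$, and the matrix of $q$ on them is $\mu_i\delta_{ij}+t^2q(\varphi_i,\varphi_j)$. Hence, as $t\to0$,
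\[
q[\gamma_t]-q[\gamma]=Nt^2+O(t^4),\qquad\rho_{\gamma_t}=\rho+2th+O(t^2)\ \ \text{pointwise}.
\]
Since $\rho>0$, the nonnegative integrand of $t^{-2}D(\rho_{\gamma_t},\rho)$ converges pointwise to $2h^2/\rho$. Thus \eqref{stab} follows from \eqref{key} and Fatou's lemma.

\emph{Step 2.} Testing \eqref{EL} with $\partial u_i$ gives $\int\partial(u_i^2)\log\rho=0$. As $|u_i^2\partial\rho/\rho|\leq|\partial\rho|\in L^1$, we may integrate by parts and get $\int u_i^2\partial\rho/\rho=0$. Hence $\int c\,\partial\rho=0$, and
\[
\inte\frac{h\,\partial\rho}\rho\,dx=\inte s\,\partial\rho\,dx=-N.
\]
Put $U:=(u_1,\cdots,u_N)$, so that $(\partial\rho)^2=4(U\cdot\partial U)^2\leq4\rho|\partial U|^2$. By \eqref{stab} and \eqref{vir},
\[
N^2\leq\inte\frac{h^2}\rho\,dx\inte\frac{(\partial\rho)^2}\rho\,dx\leq\frac N2\cdot4\inte|\partial U|^2dx=N^2.
\]
Equality therefore holds throughout. It follows that $\partial\rho=-2h$, and that $\partial U$ is everywhere parallel to $U$. Consequently,
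\begin{equation}\label{first}
\partial U=\frac{\partial\rho}{2\rho}\,U=-(s-c)U\ \ \text{in }\R^d.
\end{equation}

\emph{Step 3.} It remains to show that the function $c$ is constant. Since $\int u_i\partial u_i=0$, we get from \eqref{first} that $\int cu_i^2=m_i$. Hence $\int c^2\rho=\sum_im_i\int cu_i^2=\sum_im_i^2$, and
\[
\sum_{i=1}^N\inte(c-m_i)^2u_i^2\,dx=\inte c^2\rho\,dx-2\sum_{i=1}^Nm_i^2+\sum_{i=1}^Nm_i^2=0.
\]
As $u_1>0$, we conclude that $c\equiv m_1$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}.}
(1). Let $\gamma$ be a minimizer of $e^*_{N,d}$. The assertion does not depend on the orthonormal basis of $\ran\gamma$, and so we take real orbitals. The map $\omega\mapsto(\langle u_i,\omega\cdot\nabla u_j\rangle)_{i,j}$ is linear from $\R^d$ into the real antisymmetric $N\times N$ matrices. Its kernel $Z$ therefore has codimension $k\leq d_N$. After a rotation, $Z=\{0\}\times\R^{d-k}$.

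We apply Lemma \ref{lemrig} to the coordinate directions of $Z$. After a translation, we obtain $\nabla_zu_i=-zu_i$ for all $i$. This gives \eqref{split} with orthonormal $v_i\in H^1(\R^k)$. If $k$ were zero, then all $u_i$ would be multiples of one Gaussian, which is impossible for $N\geq2$. Hence $k\geq1$.

For any orthonormal $v_1,\cdots,v_N\in H^1(\R^k)$, the functions \eqref{split} satisfy
\[
\cE\Big(\sum_i|u_i\rangle\langle u_i|\Big)=\cE\Big(\sum_i|v_i\rangle\langle v_i|\Big)+N(d-k)\kappa.
\]
It follows that $b_d:=e^*_{N,d}-Nd\kappa$ is nonincreasing in $d$. For the minimizer $\gamma$, it also follows that its factor $\sum_i|v_i\rangle\langle v_i|$ minimizes $e^*_{N,k}$ and that $b_d=b_k$. If $d\geq d_N$, then $b_k\geq b_{d_N}\geq b_d=b_k$, which is \eqref{affine}.

(2). Suppose that $2\leq N\leq d$ and that $\rho_\gamma$ is radial about the origin. Then $H_\gamma$ commutes with $O(d)$. Since $\mu_1$ is simple and $u_1>0$, the function $u_1$ is radial. Since $\mu_N<\mu_{N+1}$, the space $\ran\gamma$ is invariant under $O(d)$, and so is $\mathrm{span}\{u_2,\cdots,u_N\}$.

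Each irreducible component of the latter space is isomorphic to the space of spherical harmonics of some degree $l$. For $l\geq1$ this space has dimension at least $d>N-1$. Only $l=0$ can occur, and hence all $u_i$ are radial. By parity, \eqref{hyp} then holds for every $\omega$. This means that $k=0$, which was excluded in (1).

Finally, suppose that for some $p_n\searrow1$ there are minimizers of $E_N(p_n)$ with radial densities. By Theorem \ref{thm1} (2), we may assume that the rescaled densities $\rho_{p_n}$ converge uniformly to $\rho_\gamma$, where $\gamma$ minimizes $e_N^*$, and that $\rho_{p_n}$ is radial about a point $z_n$. Then $\rho_{p_n}(2z_n)=\rho_{p_n}(0)\to\rho_\gamma(0)>0$. Since $\rho_\gamma$ vanishes at infinity, $\{z_n\}$ is bounded. Thus $\rho_\gamma$ is radial about a limit point of $\{z_n\}$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thmlog}}

Let $\gamma\in\cK_\lambda$. Then $T(\gamma)>0$, and we may assume that $\int\rho_\gamma\log\rho_\gamma>-\infty$. For $s>0$, the operator $\gamma^{(s)}$ with kernel $s^d\gamma(sx,sy)$ belongs to $\cK_\lambda$, and
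\[
I(\lambda)\leq\cE(\gamma^{(s)})=s^2T(\gamma)-\inte\rho_\gamma\log\rho_\gamma\,dx-d\lambda\log s.
\]
The right-hand side is smallest for $s^2=d\lambda/(2T(\gamma))$, and with this choice the inequality is exactly \eqref{logsob}. Hence equality holds in \eqref{logsob} if and only if $\min_{s>0}\cE(\gamma^{(s)})=I(\lambda)$, that is, if and only if a dilation of $\gamma$ minimizes $I(\lambda)$. The remaining assertions follow from Theorem \ref{thm2}. \qed

\end{document}
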